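\documentclass[reqno,12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[The de Gennes bound in perforated domains]{Spectra of the magnetic Neumann Laplacian in perforated domains and the de Gennes bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lowest eigenvalue $\lambda_1$ of the Neumann Laplacian with a constant magnetic field $B$ in a bounded planar domain is compared with the de Gennes level $\Theta_0B$, where $\Theta_0\approx0.59$. The question whether $\lambda_1<\Theta_0B$ in every domain is answered in the negative. In a strong field any smooth domain violates this bound after finitely many small discs are removed from its boundary layer. On the other hand, the estimate $\lambda_1<0.985\,B$ is proved for all bounded domains. Hence the best universal constant lies strictly between $\Theta_0$ and $1$.
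\end{abstract}

\maketitle

\section{Introduction}

The Neumann problem for the Laplace operator with a constant magnetic field describes the onset of superconductivity in a planar sample. It has been studied since the work \cite{SJdG}, see the monograph \cite{FH}. For a field of strength $B>0$ the spectrum in the whole plane starts at the Landau level $B$. In a half-plane it starts at $\Theta_0B$, where $\Theta_0\approx 0.59$ is the de Gennes constant. The difference is due to waves which run along the boundary and decay across a layer of width $B^{-1/2}$. The boundary layer of a large domain is therefore a kind of waveguide, with a threshold given by a one-dimensional transversal problem. The boundary of a bounded domain $\Omega$ has to bend, and bending tends to trap waves. This suggests that the lowest eigenvalue satisfies the \emph{de Gennes bound}
\begin{equation}\label{deGennes}
\lambda_1(\Omega,B)<\Theta_0B\qquad\text{for all } B>0 .
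\end{equation}

A number of results support \eqref{deGennes}. The two-term asymptotics in \cite{HM} implies the inequality for a fixed smooth domain and all sufficiently large $B$. In \cite{CLPS} Colbois, L\'ena, Provenzano and Savo prove \eqref{deGennes} for subgraphs, obtain the non-strict inequality for self-tiling polygons, and raise the question of its validity in general. For an arbitrary bounded domain they prove $\lambda_1(\Omega,B)<B$, with a relative gap which disappears as the domain grows. Even the case of a disc, examined in \cite{HL}, was settled only recently, by L\'ena and Sundqvist \cite{LS1,LS2}. In \cite{KS} Kachmar and Sundqvist show that every convex sector has an eigenvalue below $\Theta_0B$, and deduce \eqref{deGennes} for convex self-tiling polygons. Thus, as far as we know, the only information on the best universal constant
\[
\Theta_*=\sup_{\Omega,\,B}\ \lambda_1(\Omega,B)/B
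\]
has been $\Theta_0\le\Theta_*\le1$.

This work shows that both inequalities are strict. Every smooth domain in a sufficiently strong field can be perforated near its boundary by finitely many round holes so that \eqref{deGennes} fails, by a margin independent of the domain and the field. At the same time $\lambda_1(\Omega,B)<0.985\,B$ for every bounded domain, whatever its size, topology and regularity. Our counterexamples are smooth and connected, but they have many holes. We do not decide whether \eqref{deGennes} holds in the class of simply connected domains.

The scheme resembles that in the paper of Bakharev and Matveenko \cite{BM} on Dirichlet polyhedral layers. There the ground state of a model problem is inserted into the quadratic form, and the sign of the remaining boundary term yields an eigenvalue below the threshold. The absence of eigenvalues is proved by cutting the domain into parts and applying one-dimensional inequalities in each part. We use the transversal ground state to find the depth at which a boundary contributes with the unfavourable sign, and we place the holes there. A partition then turns this observation into a lower bound. For the upper bound we insert the Landau ground state and estimate the boundary term by means of a Hardy-type inequality.

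Several other ingredients are classical. The effect of a small Neumann hole on an eigenvalue was computed, without a magnetic field, in \cite{Oz}. Our arrangement of holes is the assemblage of coated discs from \cite{HS}. Perforations were used to construct large Steklov eigenvalues in \cite{GHL}. Landau states serve as trial functions in \cite{FLM,CLPS}, and our last step is a simple instance of the sliding method \cite{BN}.

The paper is organized as follows. Section~\ref{sec-2} describes the domains and the spectral problem. Section~\ref{sec-3} collects facts on the two model problems. In Section~\ref{sec-4} we study an auxiliary problem with weights in the boundary layer. The counterexample is given in Section~\ref{sec-5}, and the universal upper bound is proved in Section~\ref{sec-6}. Open questions are listed in Section~\ref{sec-7}.

\section{Problem statement}\label{sec-2}

\subsection{Domain geometry}\label{sub-2.1}

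Let $\Omega\subset\mathbb R^2$ be a bounded domain. We call it smooth if its boundary is of class $C^\infty$. Put $t(x)=\operatorname{dist}(x,\partial\Omega)$. Given an open interval $J\subset(0,1)$, consider the layer
\[
\Sigma=\{x\in\Omega\colon t(x)\in J\}.
\]
A \emph{packing} $\mathcal P$ is a finite family of open discs $\mathbb B_j$, $j\ge1$, whose closures are pairwise disjoint and lie in $\Sigma$. Denote their centres by $y_j$ and their radii by $r_j$. The number
\[
d(\mathcal P)=\max_j r_j+\Big|\Sigma\setminus\bigcup_j\mathbb B_j\Big|
\]
is called the \emph{defect} of the packing. By the Vitali covering theorem there are packings with arbitrarily small defect.

Given $\delta\in(0,1)$, let $K_j$ be the closed disc with centre $y_j$ and radius $\sqrt\delta\,r_j$, so that $|K_j|=\delta|\mathbb B_j|$. The perforated domain is
\[
\Omega_{\mathcal P}=\Omega\setminus\bigcup_jK_j .
\]
It is connected, and it is smooth if $\Omega$ is. We will use the partition
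\begin{equation}\label{partition}
\Omega_{\mathcal P}=\varpi_0\cup\bigcup_{j\ge1}\varpi_j,\qquad
\varpi_0=\Omega\setminus\bigcup_j\mathbb B_j,\qquad \varpi_j=\mathbb B_j\setminus K_j .
\end{equation}
The interval $J$ and the porosity $\delta$ are fixed below once and for all, in Lemma~\ref{lem-J} and Proposition~\ref{prop-1D}.

\subsection{Spectral problem and preliminary information about the spectrum}

Let $A(x)=\frac12(-x_2,x_1)$, and let $\|\cdot\|_G$ denote the norm in $L_2(G)$. The bottom of the spectrum of the magnetic Neumann Laplacian is
\[
\lambda_1(\Omega,B)=\inf_{u\in H^1(\Omega)\setminus\{0\}}\frac{\|(\nabla-iBA)u\|_\Omega^2}{\|u\|_\Omega^2}.
\]
For a smooth domain the infimum is attained and is the first eigenvalue. The same potential $A$ is used for all domains, so no additional fluxes are placed in the holes. A translation of $\Omega$ amounts to a change of gauge and preserves $\lambda_1$. A dilation gives
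\begin{equation}\label{scaling}
\lambda_1(\Omega,B)=B\,\lambda_1(\sqrt B\,\Omega,1).
\end{equation}
Accordingly, in the proofs we take $B=1$ and write
\[
D=(D_1,D_2)=\nabla-iA,\qquad\lambda_1(\Omega)=\lambda_1(\Omega,1).
\]

Theorem~\ref{thm-example} shows that $\lambda_1(\Omega_{\mathcal P})>\Theta_0$ for a large smooth domain $\Omega$ and a suitable packing. Theorem~\ref{thm-upper} gives an upper bound for $\lambda_1(\Omega)$ valid for all $\Omega$.

\section{Spectra of the model problems}\label{sec-3}

Separation of variables in a half-plane leads to the forms
\[
\mathfrak a_\xi[f]=\int_0^\infty\big(|f'|^2+(t-\xi)^2|f|^2\big)\,dt,\qquad \xi\in\mathbb R,
\]
on the space $\mathcal H=\{f\in H^1(0,\infty)\colon tf\in L_2(0,\infty)\}$.

In the whole plane we use the Landau ground state $U$ and the probability measure $\gamma$ given by
\[
U(x)=(2\pi)^{-1/2}e^{-|x|^2/4},\qquad d\gamma=U^2dx .
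\]
Put
\[
\zeta=\frac{x_1-ix_2}{\sqrt2},\qquad
\partial=\frac{\partial_1+i\partial_2}{\sqrt2},\qquad
\bar\partial=\frac{\partial_1-i\partial_2}{\sqrt2},\qquad
\partial^*=\zeta-\bar\partial .
\]
Direct differentiation gives $(D_1+iD_2)(Ug)=\sqrt2\,U\partial g$ and $(D_1-iD_2)(Ug)=-\sqrt2\,U\partial^*g$. Hence
\begin{equation}\label{factor}
|D(Ug)|^2=U^2\big(|\partial g|^2+|\partial^*g|^2\big).
\end{equation}

\begin{proposition}\label{prop-model}
\begin{itemize}
\item[(i)] The operator generated by $\mathfrak a_\xi$ in $L_2(0,\infty)$ has a compact resolvent. Its first eigenvalue $\nu(\xi)$ is simple and has a positive eigenfunction.

\item[(ii)] The function $\nu$ is continuous, tends to $+\infty$ as $\xi\to-\infty$, and tends to $1$ as $\xi\to+\infty$. It attains its minimum $\Theta_0$ at a single point $\xi_0>0$, and $\xi_0^2=\Theta_0$.

\item[(iii)] $\Theta_0<3/5$.

\item[(iv)] Every compactly supported $u\in H^1(\mathbb R^2)$ satisfies $\|Du\|_{\mathbb R^2}\ge\|u\|_{\mathbb R^2}$.

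\item[(v)] The complex Hermite polynomials
\[
H_{nm}=(n!\,m!)^{-1/2}(\zeta-\bar\partial)^n(\bar\zeta-\partial)^m1,\qquad n,m\ge0,
\]
form an orthonormal basis in $L_2(\gamma)$. Each $H_{nm}$ is a radial function multiplied by $e^{i(n-m)\arg\zeta}$. Moreover, $\overline{H_{nm}}=H_{mn}$ and
\begin{gather*}
\partial H_{nm}=\sqrt n\,H_{n-1,m},\qquad \partial^*H_{nm}=\sqrt{n+1}\,H_{n+1,m},\\
\bar\zeta H_{nm}=\sqrt n\,H_{n-1,m}+\sqrt{m+1}\,H_{n,m+1}.
\end{gather*}
\end{itemize}
\end{proposition}

Items (i) and (ii) are proved in \cite{DH}; they can be found, together with (iv), in \cite{FH}. Item (iii) follows from the rigorous enclosure $0.5901<\Theta_0<0.5902$ in \cite{Bo}. The polynomials in (v) were introduced in \cite{Ito}.

Denote by $\phi$ the positive normalized eigenfunction corresponding to $\nu(\xi_0)=\Theta_0$. It satisfies
\[
\phi''=\big((t-\xi_0)^2-\Theta_0\big)\phi,\qquad \phi'(0)=0 .
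\]
By analogy with \cite{Oz}, a small round hole should shift an eigenvalue $\lambda$ by the value of $\lambda|u|^2-2|Du|^2$ times the area of the hole. We do not use this formula, but it explains the next lemma. At the depth $\xi_0$, where the boundary current changes direction, this expression is positive.

\begin{lemma}\label{lem-J}
There is an open interval $J\subset(0,1)$ such that
\begin{equation}\label{sign}
2\int_J\big(\phi'^2+(t-\xi_0)^2\phi^2\big)\,dt<\Theta_0\int_J\phi^2\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The function $w=-\phi'/\phi$ satisfies
\[
w'=w^2+\xi_0^2-(t-\xi_0)^2,\qquad w(0)=0,
\]
so it is non-negative and increasing on $[0,\xi_0]$. Suppose that it reaches the value $\xi_0/\sqrt2$ at some $t_1\le\xi_0$. Integrating over $(0,t_1)$ and using Proposition~\ref{prop-model}~(iii), we get
\[
\frac{\xi_0}{\sqrt2}\le\frac{\xi_0^3}{2}+\frac{2\xi_0^3}{3}=\frac76\,\Theta_0\xi_0<\frac7{10}\,\xi_0,
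\]
which is false. Therefore $2\phi'(\xi_0)^2<\Theta_0\phi(\xi_0)^2$. Since $0<\xi_0<1$, any sufficiently short interval around $\xi_0$ can be taken as $J$.
\end{proof}

\section{The problem with a weighted boundary layer}\label{sec-4}

The holes will enter our estimates through two step functions,
\[
\sigma(t)=\begin{cases}\dfrac{1-\delta}{1+\delta},&t\in J,\\[2mm] 1,&t\notin J,\end{cases}
\qquad\qquad
\rho(t)=\begin{cases}1-\delta,&t\in J,\\ 1,&t\notin J.\end{cases}
\]
Note that $0<\sigma\le\rho\le1$. We first show that these weights raise the threshold of the transversal problem.

\begin{proposition}\label{prop-1D}
There exist $\delta\in(0,1)$ and $\Theta_1\in(\Theta_0,1)$ such that for all $\xi\in\mathbb R$ and $f\in\mathcal H$
\begin{equation}\label{weighted-1D}
\int_0^\infty\sigma\big(|f'|^2+(t-\xi)^2|f|^2\big)\,dt\ge\Theta_1\int_0^\infty\rho\,|f|^2\,dt .
\end{equation}
\end{proposition}

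\begin{proof}
Assume the contrary. Then there are numbers $\delta_k\to0$, $\xi_k\in\mathbb R$ and normalized functions $f_k\in\mathcal H$ for which \eqref{weighted-1D} fails with $\delta=\delta_k$ and $\Theta_1=\Theta_0+\delta_k^2$. Since $\sigma\ge1-2\delta$ on $J$, we have
\begin{multline}\label{failure}
\mathfrak a_{\xi_k}[f_k]-2\delta_k\int_J\big(|f_k'|^2+(t-\xi_k)^2|f_k|^2\big)\,dt\\
\le\Theta_0+\delta_k^2-\delta_k\Theta_0\int_J|f_k|^2\,dt .
\end{multline}
The left-hand side is at least $(1-2\delta_k)\,\mathfrak a_{\xi_k}[f_k]$, and $\mathfrak a_{\xi_k}[f_k]\ge\nu(\xi_k)\ge\Theta_0$. Hence both $\mathfrak a_{\xi_k}[f_k]$ and $\nu(\xi_k)$ tend to $\Theta_0$. By Proposition~\ref{prop-model}~(ii), $\xi_k\to\xi_0$.

The triangle inequality gives
\[
\big|\mathfrak a_{\xi_k}[f_k]^{1/2}-\mathfrak a_{\xi_0}[f_k]^{1/2}\big|\le|\xi_k-\xi_0|,
\]
so $\mathfrak a_{\xi_0}[f_k]\to\Theta_0$. The eigenvalue $\Theta_0$ is simple and isolated. Therefore, after multiplication by unimodular constants, the functions $f_k$ converge to $\phi$ in the norm $\mathfrak a_{\xi_0}^{1/2}$, and in particular in $H^1(J)$.

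Now replace the first term in \eqref{failure} by its lower bound $\Theta_0$ and divide by $\delta_k$:
\[
\Theta_0\int_J|f_k|^2\,dt\le2\int_J\big(|f_k'|^2+(t-\xi_k)^2|f_k|^2\big)\,dt+\delta_k .
\]
In the limit this contradicts \eqref{sign}.
\end{proof}

From now on $\delta$ and $\Theta_1$ are those of Proposition~\ref{prop-1D}. In a domain $\Omega$ we write $\sigma$ and $\rho$ for $\sigma(t(x))$ and $\rho(t(x))$, and we put
\[
\Lambda(\Omega)=\inf_{u\in H^1(\Omega)\setminus\{0\}}\frac{\|\sqrt\sigma\,Du\|_\Omega^2}{\|\sqrt\rho\,u\|_\Omega^2}.
\]

\begin{proposition}\label{prop-large}
Every smooth bounded domain $\Omega$ satisfies
\[
\liminf_{R\to\infty}\Lambda(R\,\Omega)\ge\Theta_1 .
\]
\end{proposition}

\begin{proof}
Fix $T\ge1$. Let $\beta(t)$ be the continuous function which equals $0$ for $t\le T$, equals $\pi/2$ for $t\ge2T$, and is linear in between. For $u\in H^1(R\,\Omega)$ put $u_1=u\cos\beta(t)$ and $u_2=u\sin\beta(t)$. Then
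\[
|u_1|^2+|u_2|^2=|u|^2,\qquad |Du_1|^2+|Du_2|^2=|Du|^2+\beta'(t)^2|u|^2 .
\]
Both weights equal $1$ for $t\ge T$. Applying Proposition~\ref{prop-model}~(iv) to $u_2$, we obtain
\begin{equation}\label{IMS}
\|\sqrt\sigma\,Du\|^2\ge\|\sqrt\sigma\,Du_1\|^2+\|\sqrt\rho\,u_2\|^2-\frac{\pi^2}{4T^2}\|\sqrt\rho\,u\|^2,
\end{equation}
where the norms are taken over $R\,\Omega$.

For large $R$ the set $\{t<2T\}$ is a disjoint union of collars of the boundary components. Consider one of them, and let $\ell$ be the length of the component. We use the parallel coordinates $(s,t)\in(\mathbb R/\ell\mathbb Z)\times(0,2T)$, oriented so that
\[
dx_1\wedge dx_2=(1-\kappa t)\,ds\wedge dt .
\]
Here $\kappa=\kappa(s)=O(R^{-1})$ is the curvature. The forms $A\cdot dx$ and $-(t-\kappa t^2/2)\,ds$ have the same exterior derivative. Hence their difference is $d\varphi+\xi_*\,ds$ with a real function $\varphi$ and a real constant $\xi_*$. For $v=e^{-i\varphi}u_1$ we get
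\[
|Du_1|^2=|\partial_tv|^2+(1-\kappa t)^{-2}\,\big|\partial_sv+i(t-\xi_*-\kappa t^2/2)v\big|^2 .
\]

Expand $v$ in a Fourier series in $s$, extend the coefficients by zero for $t>2T$, and apply \eqref{weighted-1D} to each of them. This gives
\[
\iint\sigma\big(|\partial_tv|^2+|\partial_sv+i(t-\xi_*)v|^2\big)\,ds\,dt\ge\Theta_1\iint\rho\,|v|^2\,ds\,dt .
\]
For fixed $T$ the quantities $\kappa t$ and $\kappa t^2$ are $O(R^{-1})$ uniformly in the collar. The triangle inequality and the bound $\sigma\le\rho$ now show that
\[
\|\sqrt\sigma\,Du_1\|\ge\big(\sqrt{\Theta_1}-CR^{-1}\big)\|\sqrt\rho\,u_1\|,
\]
where $C$ depends only on $\Omega$ and $T$. We substitute this into \eqref{IMS} and recall that $\Theta_1<1$. It follows that
\[
\liminf_{R\to\infty}\Lambda(R\,\Omega)\ge\Theta_1-\frac{\pi^2}{4T^2},
\]
and $T$ is arbitrary.
\end{proof}

\section{An example of the absence of spectrum below the de Gennes level}\label{sec-5}

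It remains to produce the weights $\sigma$ and $\rho$ by means of holes. We need two inequalities for the annuli of the partition \eqref{partition}.

\begin{lemma}\label{lem-annulus}
Let $\mathbb B$ be a disc of radius $r$, let $K$ be the concentric closed disc of radius $\sqrt\delta\,r$, and put $\varpi=\mathbb B\setminus K$. For $v\in H^1(\varpi)$ denote by $\widetilde v\in H^1(\mathbb B)$ the harmonic function with the same trace on $\partial\mathbb B$. Then
\begin{gather}
\frac{1-\delta}{1+\delta}\,\|\nabla\widetilde v\|_{\mathbb B}^2\le\|\nabla v\|_\varpi^2,\label{ann-grad}\\
\|v\|_\varpi\le\sqrt{1-\delta}\,\|\widetilde v\|_{\mathbb B}+C_\delta\,r\,\|\nabla v\|_\varpi,\label{ann-mass}
\end{gather}
where $C_\delta$ depends only on $\delta$.
\end{lemma}

\begin{proof}
Take polar coordinates $(re^{-\tau},\theta)$ with the origin at the centre. In $\varpi$ we have $0<\tau<\tau_0$, where $\tau_0=\frac12\ln\delta^{-1}$. Writing $v=\sum_nv_n(\tau)e^{in\theta}$, we find
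\begin{gather*}
\|\nabla v\|_\varpi^2=2\pi\sum_n\int_0^{\tau_0}\big(|v_n'|^2+n^2|v_n|^2\big)\,d\tau,\\
\|\nabla\widetilde v\|_{\mathbb B}^2=2\pi\sum_n|n|\,|v_n(0)|^2 .
\end{gather*}
For a given value $v_n(0)$ the integral is minimized by a multiple of $\cosh n(\tau_0-\tau)$. The minimum equals $|n|\tanh(|n|\tau_0)\,|v_n(0)|^2$. For $n\ne0$ we have
\[
\tanh(|n|\tau_0)\ge\tanh\tau_0=\frac{1-\delta}{1+\delta},
\]
and \eqref{ann-grad} follows.

Let $c=v_0(0)$ be the mean value of $v$ on $\partial\mathbb B$. The Poincar\'e inequality and scaling give $\|v-c\|_\varpi\le C_\delta r\|\nabla v\|_\varpi$. The number $c$ is also the mean value of $\widetilde v$ in $\mathbb B$, so
\[
\|c\|_\varpi^2=(1-\delta)|\mathbb B||c|^2\le(1-\delta)\|\widetilde v\|_{\mathbb B}^2 .
\]
This proves \eqref{ann-mass}.
\end{proof}

\begin{theorem}\label{thm-example}
There is an absolute constant $\Theta_2>\Theta_0$ with the following property. Let $\Omega$ be a smooth bounded domain, and let $B$ be sufficiently large, depending on $\Omega$. Then one can remove from $\Omega$ finitely many disjoint closed discs, all lying within distance $B^{-1/2}$ of $\partial\Omega$, so that the remaining smooth domain $\Omega'$ satisfies
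\[
\lambda_1(\Omega',B)>\Theta_2B .
\]
\end{theorem}

\begin{proof}
Choose numbers $\Theta_2$ and $\Theta_3$ with $\Theta_0<\Theta_2<\Theta_3<\Theta_1$. By Proposition~\ref{prop-large}, $\Lambda(\sqrt B\,\Omega)\ge\Theta_3$ for all large $B$. Fix such a $B$ and, in view of \eqref{scaling}, rename $\sqrt B\,\Omega$ as $\Omega$. It suffices to prove that $\lambda_1(\Omega_{\mathcal P})>\Theta_2$ whenever the defect of $\mathcal P$ is small enough.

Suppose that $\lambda_1(\Omega_{\mathcal P})\le\Theta_2$ along a sequence of packings with $d=d(\mathcal P)\to0$. We omit the index of the sequence. Let $u$ be a first eigenfunction in $\Omega_{\mathcal P}$, so that
\[
\|u\|_{\Omega_{\mathcal P}}=1,\qquad\|Du\|_{\Omega_{\mathcal P}}^2\le\Theta_2 .
\]
In each annulus $\varpi_j$ put $v_j=e^{-iA(y_j)\cdot x}u$, and let $\widetilde v_j$ be the harmonic function from Lemma~\ref{lem-annulus}. Define
\[
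\widetilde u=u\ \text{ in }\varpi_0,\qquad \widetilde u=e^{iA(y_j)\cdot x}\,\widetilde v_j\ \text{ in }\mathbb B_j .
\]
The traces match on the circles $\partial\mathbb B_j$, hence $\widetilde u\in H^1(\Omega)$. Since $|A(x)-A(y_j)|\le d/2$ in $\mathbb B_j$, we have
\begin{equation}\label{gauge}
|\nabla v_j|\le|Du|+\frac d2|u|\ \text{ in }\varpi_j,\qquad
|D\widetilde u|\le|\nabla\widetilde v_j|+\frac d2|\widetilde u|\ \text{ in }\mathbb B_j .
\end{equation}
Put $E=\|\sqrt\sigma\,D\widetilde u\|_\Omega$ and $N=\|\sqrt\rho\,\widetilde u\|_\Omega$. We will estimate $N$ from both sides.

The discs $\mathbb B_j$ lie in $\Sigma$, where $\sigma=(1-\delta)/(1+\delta)$. We use the second inequality in \eqref{gauge}, then \eqref{ann-grad}, and then the first inequality in \eqref{gauge}. The Minkowski inequality and the bound $\sigma\le\rho\le1$ give
\[
E\le\Big(\|Du\|_{\varpi_0}^2+\sum_j\|\nabla v_j\|_{\varpi_j}^2\Big)^{1/2}+\frac d2N\le\sqrt{\Theta_2}+\frac d2+\frac d2N .
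\]
On the other hand, $E\ge\sqrt{\Theta_3}\,N$ by the definition of $\Lambda(\Omega)$. Therefore
\begin{equation}\label{N-above}
\limsup N\le\sqrt{\Theta_2/\Theta_3}<1 .
\end{equation}
In particular, $E$ and $N$ stay bounded. The domain $\Omega$ is fixed and smooth, so $\widetilde u$ is bounded in $H^1(\Omega)$ and hence in $L_4(\Omega)$.

Next, \eqref{ann-mass} and the Minkowski inequality yield
\[
1\le\Big(\|\widetilde u\|_{\varpi_0}^2+(1-\delta)\sum_j\|\widetilde u\|_{\mathbb B_j}^2\Big)^{1/2}+C_\delta\,d\,\Big(\sum_j\|\nabla v_j\|_{\varpi_j}^2\Big)^{1/2}.
\]
The last term is $O(d)$ by \eqref{gauge}. The expression in the first bracket equals
\[
N^2+\delta\int_{\Sigma\setminus\bigcup_j\mathbb B_j}|\widetilde u|^2\,dx\le N^2+d^{1/2}\,\|\widetilde u\|_{L_4(\Omega)}^2 .
\]
Hence $\liminf N\ge1$, which contradicts \eqref{N-above}.
\end{proof}

In particular, a disc with finitely many round holes may violate \eqref{deGennes}. By \cite{LS1}, its first eigenvalue then exceeds that of every unperforated disc, of any radius, in the same field.

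\section{Existence of spectrum uniformly below the Landau level}\label{sec-6}

We now show that the first eigenvalue of a bounded domain cannot come close to $1$. The trial functions are built from the Landau ground state centred at a point $y$, which is chosen at the end. Put
\[
h(y)=\int_\Omega U(x-y)^2\,dx,\qquad h_1=h+\tfrac12\Delta h .
\]
Differentiation under the integral sign gives
\[
h_1(y)=\frac12\int_\Omega|x-y|^2\,U(x-y)^2\,dx .
\]
Thus $h$ and $h_1$ are the mass and the energy of this state in $\Omega$. In a smooth domain their difference is a boundary term, by the Green formula. To estimate it we need a discrete Hardy-type inequality.

\begin{lemma}\label{lem-Hardy}
Let $(c_n)_{n\ge0}$ be a complex sequence, and put $b_n=nc_n+(n+1)c_{n+1}$. Then
\[
\sum_{n\ge1}\frac{|c_n|^2}{n+1}\le\sum_{n\ge0}\frac{|b_n|^2}{n+1}.
\]
\end{lemma}

\begin{proof}
We have $(n+1)|c_{n+1}|\le n|c_n|+|b_n|$, whence $n|c_n|\le\sum_{j<n}|b_j|$. By the Cauchy--Schwarz inequality, $|c_n|^2\le n^{-1}\sum_{j<n}|b_j|^2$ for $n\ge1$. Divide by $n+1$, sum over $n$, and use the identity
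\[
\sum_{n>j}\frac1{n(n+1)}=\frac1{j+1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-ineq}
Let $\Omega$ be a bounded domain with $\lambda_1(\Omega)\ge\mu$, where $\mu=1-\varepsilon\in(0,1)$. Then everywhere in $\mathbb R^2$
\begin{equation}\label{bistable}
19h_1+h_1^2\ge(20\mu-2\varepsilon^2)\,h .
\end{equation}
\end{proposition}

\begin{proof}
By translation invariance it is enough to consider the point $y=0$. Let $\chi$ be the characteristic function of $\Omega$. Denote the Hermite coefficients of $\chi$ and $\zeta\chi$ by
\[
c_{nm}=\int\chi\,\overline{H_{nm}}\,d\gamma,\qquad F_{nm}=\int\zeta\chi\,\overline{H_{nm}}\,d\gamma .
\]
Proposition~\ref{prop-model}~(v) gives
\[
c_{mn}=\overline{c_{nm}},\qquad F_{nm}=\sqrt n\,c_{n-1,m}+\sqrt{m+1}\,c_{n,m+1}.
\]
Since $H_{00}=1$ and $H_{10}=\zeta$, we have $h=c_{00}$ and $h_1=F_{10}$. Since $\chi^2=\chi$, the Parseval identity gives
\begin{equation}\label{Parseval}
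h_1=\int|\zeta\chi|^2\,d\gamma=\sum_{k\in\mathbb Z}V_k,\qquad\text{where}\quad V_k=\sum_{n-m-1=k}|F_{nm}|^2 .
\end{equation}
Let $\chi_k$ be the term of the angular Fourier series of $\chi$ which contains $e^{ik\arg\zeta}$. Then $V_k=\int|\zeta\chi_k|^2d\gamma$. As $\chi$ is real, $V_{-k}=V_k$.

On polynomials consider the sesquilinear form
\[
\mathfrak q[f,g]=\int\chi\big(\partial f\,\overline{\partial g}+\partial^*f\,\overline{\partial^*g}-\mu f\bar g\big)\,d\gamma .
\]
By \eqref{factor}, $\mathfrak q[g,g]=\|D(Ug)\|_\Omega^2-\mu\|Ug\|_\Omega^2$, which is non-negative by assumption. If we drop the last term and replace $\chi$ by $1$, then for $g=\sum g_{nm}H_{nm}$ we get
\[
\mathfrak q[g,g]\le\sum(2n+1)|g_{nm}|^2 .
\]
Put $L_{nm}=\mathfrak q[1,H_{nm}]$. Since $\partial1=0$ and $\partial^*1=\zeta$, we have
\begin{equation}\label{L}
\begin{aligned}
L_{nm}&=\sqrt{n+1}\,F_{n+1,m}-\mu c_{nm}\\
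&=(n+\varepsilon)\,c_{nm}+\sqrt{(n+1)(m+1)}\,c_{n+1,m+1}.
\end{aligned}
\end{equation}
The Cauchy--Schwarz inequality $|\mathfrak q[1,g]|^2\le\mathfrak q[1,1]\,\mathfrak q[g,g]$ holds because the form is non-negative. We apply it with $g_{nm}=L_{nm}/(2n+1)$ on an arbitrary finite set of indices and obtain
\begin{equation}\label{gain}
\sum_{k\ge0}S_k\le\mathfrak q[1,1]=h_1-\mu h,\qquad\text{where}\quad S_k=\sum_{|n-m|=k}\frac{|L_{nm}|^2}{2n+1}.
\end{equation}
It remains to compare the sums \eqref{Parseval} and \eqref{gain} term by term.

Let $k\ge1$. The second line of \eqref{L} shows that
\[
L_{n+k,n}-\overline{L_{n,n+k}}=k\,c_{n+k,n}.
\]
Together with the first line of \eqref{L}, this gives
\[
\sqrt{n+k+1}\,|F_{n+k+1,n}|=|L_{n+k,n}+\mu c_{n+k,n}|\le2|L_{n+k,n}|+|L_{n,n+k}| .
\]
Note that $4(2n+2k+1)+(2n+1)\le10(n+k+1)$. So the Cauchy--Schwarz inequality yields
\[
|F_{n+k+1,n}|^2\le10\Big(\frac{|L_{n+k,n}|^2}{2n+2k+1}+\frac{|L_{n,n+k}|^2}{2n+1}\Big).
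\]
Summing over $n\ge0$, we arrive at
\begin{equation}\label{off-diag}
V_k+V_{-k}=2V_k\le20S_k .
\end{equation}

Let $k=0$. Define $X,Y\ge0$ by
\[
X^2=\sum_{n\ge1}\frac{|c_{nn}|^2}{n+1},\qquad Y^2=\sum_{n\ge0}\frac{|L_{nn}|^2}{n+1}.
\]
Here $X$ is finite because $\chi\in L_2(\gamma)$, and $Y^2\le2S_0$. Apply Lemma~\ref{lem-Hardy} to the sequence $c_{nn}$, for which $b_n=L_{nn}-\varepsilon c_{nn}$. The Minkowski inequality gives $X\le Y+\varepsilon(X+h)$, that is, $\mu X\le Y+\varepsilon h$. Using \eqref{L} once more and the bound $h\le1$, we get
\begin{equation}\label{diag}
\begin{aligned}
V_0-h_1^2&=\sum_{n\ge1}\frac{|L_{nn}+\mu c_{nn}|^2}{n+1}\le(Y+\mu X)^2\\
&\le(2Y+\varepsilon h)^2\le16S_0+2\varepsilon^2h .
\end{aligned}
\end{equation}

Adding \eqref{off-diag} and \eqref{diag} and using \eqref{Parseval} and \eqref{gain}, we conclude that
\[
h_1-h_1^2\le20(h_1-\mu h)+2\varepsilon^2h .
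\]
This is \eqref{bistable}.
\end{proof}

\begin{theorem}\label{thm-upper}
For every bounded domain $\Omega\subset\mathbb R^2$ and every $B>0$
\[
\lambda_1(\Omega,B)<0.985\,B .
\]
\end{theorem}

\begin{proof}
By \eqref{scaling} we may take $B=1$. Suppose that $\lambda_1(\Omega)\ge0.985$. Then \eqref{bistable} with $\varepsilon=0.015$ gives
\begin{equation}\label{numbers}
19h_1+h_1^2>19.69\,h\qquad\text{in }\mathbb R^2 .
\end{equation}
The function $h$ is smooth and $0<h<1$. Since $\Omega$ is bounded, $h(x)\le Ce^{-|x|^2/4}$ for some $C$. We will touch the graph of $h$ from above by a one-dimensional profile.

Put
\[
\Phi(\tau)=\cosh^{-2}\big(\tau/\sqrt{60}\big),\qquad\tau<0 .
\]
This function maps $(-\infty,0)$ increasingly onto $(0,1)$ and satisfies
\[
\frac12\Phi''=\Phi\Big(\frac1{30}-\frac{\Phi}{20}\Big),\qquad \Phi(\tau)\ge e^{\tau/\sqrt{15}} .
\]
Hence $\Phi^{-1}(h)\le\sqrt{15}\,\ln h$, and the continuous function $\Phi^{-1}(h(x))-x_1$ tends to $-\infty$ as $|x|\to\infty$. Let $\tau_*$ be its maximum, attained at a point $y$. For $x$ near $y$ we have $x_1+\tau_*<0$ and
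\[
h(x)\le\Phi(x_1+\tau_*),
\]
with equality at $x=y$. Comparing the Laplacians at $y$, we find that at this point
\[
0<h_1=h+\tfrac12\Delta h\le(1+z)h,\qquad\text{where}\quad z=\frac1{30}-\frac h{20},\quad|z|\le\frac1{30}.
\]
Consequently, at the point $y$,
\begin{align*}
\frac{19h_1+h_1^2}{h}&\le19(1+z)+h(1+z)^2
=19+\frac{19}{30}+\frac{7h}{60}-\frac{h^2}{10}+z^2h\\
&\le19+\frac{19}{30}+\frac{49}{1440}+\frac1{900}<19.67 .
\end{align*}
This contradicts \eqref{numbers}.
\end{proof}

Theorems~\ref{thm-example} and~\ref{thm-upper} together give the result announced in the Introduction.

\begin{corollary}
The best universal constant satisfies $\Theta_0<\Theta_*\le0.985$. These inequalities remain true if the supremum is taken over smooth domains only.
\end{corollary}

\section{Possible generalizations}\label{sec-7}

Holes are essential in Theorem~\ref{thm-example}. Joining them to the exterior by cuts would make the domain simply connected. However, a Neumann cut can only lower the first eigenvalue, and these cuts would cross the boundary current. We expect that \eqref{deGennes} is true for simply connected domains, but we have no proof even for convex ones. For these classes Theorem~\ref{thm-upper} gives a constant smaller than $1$. Our construction provides no estimate of the number of holes, and it would be interesting to know whether one hole can be enough.

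The exact value of $\Theta_*$ is unknown. The margin $\Theta_2-\Theta_0$ comes from a compactness argument and has not been computed. It can probably be increased by letting the porosity depend on the depth and by using elliptic holes, stretched along the boundary at small depths. The constant $0.985$ is not optimized either. In the proof of \eqref{gain} the energy of the correction in $\Omega$ is replaced by its energy in the whole plane, and its mass is discarded.

Finally, in the Ginzburg--Landau theory the first eigenvalue determines the field at which the normal state loses its linear stability, see \cite{FH}. Theorem~\ref{thm-example} suggests that surface superconductivity can be weakened by perforating the sample at a suitable depth, whereas Theorem~\ref{thm-upper} suggests that no choice of shape can suppress it altogether. The nonlinear problem is not studied here.

\begin{thebibliography}{99}

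\bibitem{BM} F.~L. Bakharev, S.~G. Matveenko, \emph{Spectra of Dirichlet Laplacian in 3-dimensional polyhedral layers}, arXiv:2304.10575.

\bibitem{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

\bibitem{Bo} V. Bonnaillie-No\"el, \emph{Harmonic oscillators with Neumann condition on the half-line}, Commun. Pure Appl. Anal. \textbf{11} (2012), 2221--2237.

\bibitem{CLPS} B. Colbois, C. L\'ena, L. Provenzano, A. Savo, \emph{Geometric bounds for the magnetic Neumann eigenvalues in the plane}, J. Math. Pures Appl. \textbf{179} (2023), 454--497.

\bibitem{DH} M. Dauge, B. Helffer, \emph{Eigenvalues variation. I. Neumann problem for Sturm--Liouville operators}, J. Differential Equations \textbf{104} (1993), 243--262.

\bibitem{FH} S. Fournais, B. Helffer, \emph{Spectral Methods in Surface Superconductivity}, Birkh\"auser, Boston, 2010.

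\bibitem{FLM} R.~L. Frank, A. Laptev, S. Molchanov, \emph{Eigenvalue estimates for magnetic Schr\"odinger operators in domains}, Proc. Amer. Math. Soc. \textbf{136} (2008), 4245--4255.

\bibitem{GHL} A. Girouard, A. Henrot, J. Lagac\'e, \emph{From Steklov to Neumann via homogenisation}, Arch. Ration. Mech. Anal. \textbf{239} (2021), 981--1023.

\bibitem{HS} Z. Hashin, S. Shtrikman, \emph{A variational approach to the theory of the effective magnetic permeability of multiphase materials}, J. Appl. Phys. \textbf{33} (1962), 3125--3131.

\bibitem{HL} B. Helffer, C. L\'ena, \emph{Eigenvalues of the Neumann magnetic Laplacian in the unit disk}, arXiv:2411.11721.

\bibitem{HM} B. Helffer, A. Morame, \emph{Magnetic bottles in connection with superconductivity}, J. Funct. Anal. \textbf{185} (2001), 604--680.

\bibitem{Ito} K. It\^o, \emph{Complex multiple Wiener integral}, Japan. J. Math. \textbf{22} (1952), 63--86.

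\bibitem{KS} A. Kachmar, M. Sundqvist, \emph{Bound states for the magnetic Neumann Laplacian in planar sectors}, arXiv:2607.12600.

\bibitem{LS1} C. L\'ena, M. Sundqvist, \emph{A magnetic eigenvalue bound in the disk}, arXiv:2605.24188.

\bibitem{LS2} C. L\'ena, M. Sundqvist, \emph{Monotonicity and the de Gennes bound for the magnetic Neumann Laplacian in the disk}, arXiv:2609.08774.

\bibitem{Oz} S. Ozawa, \emph{Spectra of domains with small spherical Neumann boundary}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{30} (1983), 259--277.

\bibitem{SJdG} D. Saint-James, P.-G. de Gennes, \emph{Onset of superconductivity in decreasing fields}, Phys. Lett. \textbf{7} (1963), 306--308.

\end{thebibliography}

\end{document}
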